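\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigprop}[bigthm]{Proposition}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem*{setGS}{Geometric setting (GS)}
\newtheorem*{condSL}{Condition (SL)}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\om}{\omega}
\newcommand{\vph}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CU}{\mathcal{U}}
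\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\w}{\wedge}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Monge--Amp\`ere estimates in families via projections]{Monge--Amp\`ere estimates in families of hermitian varieties via coordinate projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pan's uniform estimate for degenerate complex Monge--Amp\`ere equations in families of hermitian varieties. All auxiliary equations are solved on one Euclidean ball and pulled back by coordinate projections, so the constants do not depend on the fibre. Local irreducibility is not needed. A separate argument shows that the sup-$L^1$ comparison, which the estimate takes as a hypothesis, always holds.
\end{abstract}

\maketitle
\tableofcontents

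\section*{Introduction}

Consider a family $\pi:\CX\to\BD$ of compact hermitian varieties over the unit disk, with a complex Monge--Amp\`ere equation on each fibre. Pan \cite{Pan} proved that, under natural assumptions, the solutions stay bounded when the fibres degenerate. This extended a theorem of Di~Nezza--Guedj--Guenancia \cite{DGG} on K\"ahler families. The aim of this article is to prove Pan's theorem without developing pluripotential theory on singular spaces or in families.

\smallskip

On a fixed K\"ahler manifold, the uniform estimate is due to Yau \cite{Yau}, and to Ko{\l}odziej \cite{Kol98} for densities in $L^p$, $p>1$. The hermitian versions were obtained by Tosatti--Weinkove \cite{TW}, Dinew--Ko{\l}odziej \cite{DK} and Ko{\l}odziej--Nguyen \cite{KN}. Guedj--Lu \cite{GL} then treated singular hermitian varieties and constructed Chern--Ricci flat metrics on them. In a family, such as the smoothing in a conifold transition, the problem is to keep the constants bounded as the singularities form.

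\subsection*{Uniform $L^\infty$-estimate}
We work in the setting of \cite{Pan}. A variety is a reduced and irreducible complex space, and $\BD_r$ is the disk $\{|t|<r\}$.

\begin{setGS}
The map $\pi:\CX\to\BD$ is holomorphic, proper and surjective, $\CX$ is a variety of dimension $n+1$, and each fibre $X_t$ is a variety of dimension $n\geq1$. We fix a hermitian metric $\om$ on $\CX$ and put $\om_t:=\om|_{X_t}$ and $V_t:=\int_{X_t}\om_t^n$.
\end{setGS}

\begin{condSL}
There is a constant $C_{SL}$ such that
\[
\frac1{V_t}\int_{X_t}\Big(\sup_{X_t}\vph-\vph\Big)\,\om_t^n\leq C_{SL}
\quad\text{for all } t\in\BD_{1/2} \text{ and } \vph\in\PSH(X_t,\om_t).
\]
\end{condSL}

The following is \cite[Theorem A]{Pan}, without its assumption that the fibres are locally irreducible.

\begin{bigthm}\label{thm:A}
Assume (GS) and (SL), and fix $p>1$ and $c_f,C_f>0$. Let $t\in\BD_{1/2}$ and let $f_t\geq0$ be a density on $X_t$ with
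\begin{equation}\tag{IB}\label{IB}
\int_{X_t}f_t^{1/n}\,\om_t^n\geq c_f,
\qquad
\norm{f_t}_{L^p(X_t,\om_t^n)}\leq C_f.
\end{equation}
If $\vph_t\in\PSH(X_t,\om_t)\cap L^\infty(X_t)$ and $c_t>0$ satisfy
\[
(\om_t+\ddc\vph_t)^n=c_tf_t\,\om_t^n,\qquad\sup_{X_t}\vph_t=0,
\]
then
\[
c_t+c_t^{-1}+\norm{\vph_t}_{L^\infty}\leq C_{\mathrm{MA}},
\]
where $C_{\mathrm{MA}}$ depends only on $p$, $c_f$, $C_f$, $C_{SL}$ and $\pi:(\CX,\om)\to\BD$.
\end{bigthm}

The proof in \cite{Pan} follows \cite{GL}. Dirichlet problems are solved on singular domains in $X_t$ by \cite{GGZ}. Their solutions are glued into a global subsolution, which is compared with $\vph_t$ on a resolution of $X_t$. Most of the work goes into uniformity in $t$: it takes a Skoda integrability theorem in families, then a volume-capacity comparison in families, then a De~Giorgi iteration. Recent work on a fixed manifold still glues local solutions \cite{DZZ}, and recent work on a related equation in families quotes Pan's Skoda theorem \cite{CG}. We know of no other proof of Theorem~\ref{thm:A}.

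\smallskip

None of these steps is carried out here. The Euclidean volume form of an $n$-dimensional submanifold $Y\subset\BC^N$ is the sum of the pull-backs of the volume form of $\BC^n$ under the coordinate projections. We push a density on $Y$ forward by each projection, solve the Monge--Amp\`ere equation on a ball of $\BC^n$, and add up the pull-backs of the solutions. The result is a subsolution whose bound \emph{does not depend on $Y$} (Lemma~\ref{lem:sub}). One comparison in one chart then shows that the set $\{\vph_t<\inf\vph_t+1\}$ cannot be small, and (SL) finishes the proof. The analytic input is the classical theory on a ball of $\BC^n$, recalled in Section~\ref{sec:ball}, on which the proof in \cite{Pan} also rests.

\smallskip

We have not found Lemma~\ref{lem:sub} in the literature, although decomposing the volume form by projections goes back to Wirtinger and Lelong \cite{Lel}. The other ideas are borrowed. Localizing near the infimum and concluding with an $L^1$-bound is B{\l}ocki's method \cite{Blo}. Comparison with solutions of local auxiliary equations is used by Guedj--Lu \cite{GL} and Guo--Phong \cite{GP}. The upper bound for $c_t$ is obtained as in \cite{KN,Pan}.

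\subsection*{Sup-$L^1$ comparison}
Condition (SL) was conjectured for K\"ahler families in \cite[Conjecture 3.1]{DGG}, where several cases are proved. For its proof in the K\"ahler setting, see Ou \cite[Corollary 4.8]{Ou} and the statement for normal fibres in \cite[Theorem 2.3]{PT}. In the hermitian setting, \cite[Proposition B]{Pan} covers locally trivial families and smoothings of isolated singularities. Coordinate projections give the general case. This is not used in the proof of Theorem~\ref{thm:A}.

\begin{bigprop}\label{prop:B}
Every family as in (GS) satisfies (SL).
\end{bigprop}

\subsection*{Families of Calabi--Yau varieties}
As a result, the bound on Chern--Ricci flat potentials in \cite[Theorem C]{Pan} requires neither smooth general fibres nor isolated singularities.

\begin{bigcor}\label{cor:C}
In (GS), assume that $\CX$ is normal, that $K_{\CX/\BD}$ is trivialized by a section $\Omega$, and that all fibres have canonical singularities. Put $\Omega_t:=\Omega|_{X_t}$. Then the bounded $\om_t$-psh solutions of
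\[
(\om_t+\ddc\vph_t)^n=c_t\,\mathrm{i}^{n^2}\Omega_t\w\overline{\Omega_t},\qquad\sup_{X_t}\vph_t=0,\qquad c_t>0,
\]
satisfy $c_t+c_t^{-1}+\norm{\vph_t}_{L^\infty}\leq C$ with $C$ independent of $t\in\BD_{1/2}$.
\end{bigcor}

\subsection*{Structure of the article}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and states the classical facts that we use.
\item Section~\ref{sec:main} proves Theorem~\ref{thm:A}.
\item Sections~\ref{sec:SL} and~\ref{sec:CY} prove the two complements, Proposition~\ref{prop:B} and Corollary~\ref{cor:C}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $\ddc=\mathrm{i}\partial\bar\partial$. The Euclidean forms are $\beta:=\ddc|w|^2$ on $\BC^n$ and $\gamma:=\ddc|z|^2$ on $\BC^N$. The ball of radius $3$ centred at the origin of $\BC^k$ is denoted by $\BB^k$.

\subsection{Plurisubharmonic functions on singular spaces}
Smooth forms, hermitian metrics and plurisubharmonic (psh) functions on a reduced complex space $X$ are, locally, restrictions of such objects under embeddings into $\BC^N$. Currents are defined by duality \cite{Dem}. A locally integrable function $\vph$ belongs to $\PSH(X,\om)$ if it is quasi-psh (locally psh plus smooth) and $\om+\ddc\vph\geq0$ as a current on $X$.

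For bounded $\vph$, the powers of $\om+\ddc\vph$ are defined on the regular locus $X^\reg$ by expanding them into Bedford--Taylor products. Their products with smooth semipositive $(1,1)$-forms are positive, as one sees by local convolution. We only use the Monge--Amp\`ere equation on $X^\reg$.

\subsection{Three facts on a Euclidean ball}\label{sec:ball}

\begin{thm}[Ko{\l}odziej \cite{Kol96,Kol98}]\label{thm:Kol}
Let $r>1$. There is $C_0=C_0(n,r)$ such that, for every $0\leq g\in L^r(\BB^n,\beta^n)$, some continuous psh function $v$ on $\BB^n$ satisfies
\[
(\ddc v)^n=g\,\beta^n,\qquad -C_0\norm{g}_{L^r}^{1/n}\leq v\leq0.
\]
\end{thm}

The second fact is the comparison principle of Bedford--Taylor \cite{BT82,BT87}. Let $a,b$ be bounded psh functions on a ball $P\subset\BC^n$ with $\{a<b\}\Subset P$. Let $T=\ddc v_1\w\dots\w\ddc v_{n-1}$ with $v_j$ bounded and psh. Then
\begin{equation}\label{eq:CP}
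\int_{\{a<b\}}\ddc b\w T\leq\int_{\{a<b\}}\ddc a\w T.
\end{equation}
(By Stokes' theorem, $\ddc\max(a,b-\vep)\w T$ and $\ddc a\w T$ have the same mass on a slightly smaller ball. The first measure equals the second on $\{a>b-\vep\}$, and equals $\ddc b\w T$ on $\{a<b-\vep\}$. Let $\vep\to0$.)

The third fact is the arithmetic-geometric mean inequality for a bounded psh function $a$: if $(\ddc a)^n\geq F\beta^n$ with $0\leq F\in L^1_{\mathrm{loc}}$, then $\ddc a\w\beta^{n-1}\geq F^{1/n}\beta^n$ (see \cite{Din}). It carries over to a bounded $\om$-psh function on a hermitian manifold:
\begin{equation}\label{eq:AG}
(\om+\ddc\vph)^n=F\om^n\quad\Longrightarrow\quad(\om+\ddc\vph)\w\om^{n-1}\geq F^{1/n}\om^n.
\end{equation}
Indeed, given $\lambda>1$, use charts in which $\om\leq\beta\leq\lambda\om$ and take $a=\vph+|w|^2$. This gives $\lambda^{n}(\lambda\om+\ddc\vph)\w\om^{n-1}\geq F^{1/n}\om^n$ everywhere, and we let $\lambda\to1$.

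\subsection{Coordinate projections}\label{sec:proj}
Throughout, $I$ ranges over the $n$-element subsets of $\{1,\dots,N\}$, and $z_I:\BC^N\to\BC^n$ is the corresponding projection. Expanding $\gamma^n$ gives
\begin{equation}\label{eq:W}
\gamma^n=\sum_I z_I^*\beta^n.
\end{equation}

We recall why this bounds the volumes of the fibres. Embed a neighbourhood of a point $x\in X_{t_0}$ of $\CX$ into $\BC^N$, with $x=0$. In generic linear coordinates, $x$ is isolated in $X_{t_0}\cap\{z_I=0\}$ for every $I$. By the local structure of finite maps \cite[\S3]{Chi}, for each $I$ there are an arbitrarily small neighbourhood $\CV_I$ of $x$ in $\CX$, a disk $D_I$ centred at $t_0$ and a ball $P_I\subset\BC^n$ centred at $0$ such that
\begin{equation}\label{eq:finite}
(\pi,z_I):\CV_I\to D_I\times P_I\ \text{ is proper, with fibres of at most $\ell$ points,}
\end{equation}
for some integer $\ell$. By \eqref{eq:W}, the $\gamma^n$-volume of $X_t\cap\bigcap_I\CV_I$ is at most $\ell\sum_I\int_{P_I}\beta^n$. As $\pi$ is proper, we obtain
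\[
V:=\sup_{|t|\leq1/2}V_t<\infty.
\]

\section{Uniform $L^\infty$-estimate}\label{sec:main}

\subsection{Subsolution estimate}
In the next lemma, $Y$ need not be closed or have finite volume, and the projections need not be finite on it.

\begin{lem}\label{lem:sub}
Let $Y\subset\BB^N$ be a locally closed complex submanifold of dimension $n$, and let $0\leq g\in L^r(Y,\gamma^n)$ with $r>1$. There is a continuous psh function $u$ on $Y$ such that
\[
(\ddc u)^n\geq g\,\gamma^n,\qquad-\binom Nn C_0\,\norm{g}_{L^r(Y,\gamma^n)}^{1/n}\leq u\leq0.
\]
\end{lem}

\begin{proof}
We may take $g$ Borel. Let $Y_I\subset Y$ be the open set where $z_I|_Y$ is a local biholomorphism. The form $z_I^*\beta^n|_Y$ vanishes outside $Y_I$. For $w\in\BB^n$, put
\[
g_I(w):=\Big(\sum_{y\in Y_I,\ z_I(y)=w}g(y)^r\Big)^{1/r},
\]
so that $g_I\circ z_I\geq g$ on $Y_I$. Split $Y_I$ into countably many Borel sets, each contained in an open set where $z_I$ is injective. Changing variables on each of them shows that $g_I$ is Borel and, by \eqref{eq:W}, that
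\[
\int_{\BB^n}g_I^r\,\beta^n=\int_Yg^r\,z_I^*\beta^n\leq\int_Yg^r\,\gamma^n.
\]
Let $v_I$ be the function given by Theorem~\ref{thm:Kol} for $g_I$, and set $u:=\sum_Iv_I\circ z_I|_Y$. It has the required bounds, and
\[
(\ddc u)^n\geq\sum_I\mathbf 1_{Y_I}\big(\ddc(v_I\circ z_I)\big)^n
=\sum_I\mathbf 1_{Y_I}(g_I\circ z_I)\,z_I^*\beta^n
\geq g\sum_Iz_I^*\beta^n=g\,\gamma^n.\qedhere
\]
\end{proof}

\subsection{Domination principle}
We need the hermitian domination principle only on manifolds. It is known in several forms (see \cite[Section 3]{KN}, and \cite[Section 2]{DL} for a proof by localization). We derive the form we use from \eqref{eq:CP}.

\begin{lem}\label{lem:dom}
Let $(Y,\theta)$ be a hermitian manifold of dimension $n$, and let $\psi\in\PSH(Y,\theta)$ and $v\in\PSH(Y)$ be bounded. If $E:=\{\psi<v\}$ is relatively compact in $Y$ and $(\theta+\ddc\psi)^n\leq(\ddc v)^n$ on $E$, then $E$ is empty.
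\end{lem}

\begin{proof}
Otherwise $\mu:=\inf_Y(\psi-v)<0$, and some minimizing sequence converges to a point $y\in Y$. Choose a coordinate ball $P$ centred at $y$ on which $0\leq\beta-\theta\leq\beta/(4n)$. For $s>0$, the functions
\[
a:=\psi+|w|^2,\qquad b:=v+\tfrac12|w|^2+\mu+s
\]
are psh on $P$. If $s$ is small, the set
\[
G:=\{a<b\}=\big\{(\psi-v-\mu)+\tfrac12|w|^2<s\big\}
\]
is relatively compact in $P$ and contained in $E$. It contains the tail of the minimizing sequence. Hence it has positive Lebesgue measure, since an inequality between psh functions that holds almost everywhere holds everywhere.

As $0\leq\theta+\ddc\psi\leq\ddc a$, we have
\[
(\ddc a)^n-(\theta+\ddc\psi)^n\leq n(\beta-\theta)\w(\ddc a)^{n-1}\leq\tfrac14\beta\w(\ddc a)^{n-1}.
\]
Note that $\ddc b-\frac14\beta=\ddc(v+\frac14|w|^2)$ has a bounded psh potential. We may therefore use \eqref{eq:CP} to replace $a$ by $b$ in one factor at a time, starting with the first:
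\begin{align*}
\int_G(\theta+\ddc\psi)^n
&\geq\int_G(\ddc a-\tfrac14\beta)\w(\ddc a)^{n-1}\\
&\geq\int_G(\ddc b-\tfrac14\beta)\w(\ddc b)^{n-1}
\geq\int_G(\ddc v)^n+4^{-n}\int_G\beta^n.
\end{align*}
All these integrals are finite and $G\subset E$, so this contradicts the hypothesis.
\end{proof}

\subsection{Estimate near the infimum}
Fix finitely many open sets $\CU_j\subset\CX$, each identified with a closed analytic subset of a ball $\BB^{N_j}$, and a constant $\kappa\in(0,1)$, such that the sets $\CU_j\cap\{|z|<1\}$ cover $\pi^{-1}(\overline{\BD}_{1/2})$ and
\[
2\kappa\gamma\leq\om\leq\kappa^{-1}\gamma\quad\text{on each }\CU_j.
\]
Given $r>1$, put $C_1:=C_0(n,r)\max_j\binom{N_j}{n}$ and $\delta:=\big(\kappa^2/(4C_1)\big)^n$. These constants do not depend on $t$.

\begin{prop}\label{prop:inf}
Let $t\in\BD_{1/2}$, and let $\vph\in\PSH(X_t,\om_t)$ be bounded, with $(\om_t+\ddc\vph)^n=F\om_t^n$ and $F\in L^r(X_t,\om_t^n)$. Then
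\[
\norm{F}_{L^r(S,\om_t^n)}\geq\delta,\qquad\text{where }S:=\Big\{\vph<\inf_{X_t}\vph+1\Big\}.
\]
\end{prop}

\begin{proof}
Let $m:=\inf_{X_t}\vph$. The set $\{\vph<m+\kappa/4\}$ is open and non-empty, so it contains a point $x\in X_t^\reg$. Choose a chart $\CU_j\subset\BB^{N_j}$ in which $|x|<1$, and put
\[
Y:=X_t^\reg\cap\CU_j\cap\{|z-x|<2\}.
\]
Apply Lemma~\ref{lem:sub} to the function $g$ defined by $g\gamma^n=\mathbf 1_SF\om_t^n$. Since $\om_t^n\leq\kappa^{-n}\gamma^n$, we get $u\in\PSH(Y)$ with
\begin{equation}\label{eq:u}
(\ddc u)^n\geq\mathbf 1_SF\om_t^n,\qquad-C_1\kappa^{-1}\norm{F}_{L^r(S,\om_t^n)}^{1/n}\leq u\leq0.
\end{equation}

The ball $\BB^{N_j}$ is Stein, so it carries a holomorphic function $h$ that vanishes on $X_t^\sing\cap\CU_j$ but not at $x$. Scale it so that $|h|\leq1$ on $\{|z-x|\leq2\}$, and choose $\vep>0$ so small that $|h(x)|^\vep\geq3/4$. Neither $h$ nor $\vep$ will enter the estimate. On $Y$, define
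\[
\theta:=\om_t-\kappa\gamma,\qquad
\psi:=\vph-m+\kappa|z-x|^2,\qquad
v:=u+\kappa\big(|h|^\vep-\tfrac14\big).
\]
Then $\theta$ is a hermitian metric, $\theta+\ddc\psi=\om_t+\ddc\vph$, and $v$ is bounded and psh.

On $E:=\{\psi<v\}$ we have
\[
0\leq(\vph-m)+\kappa|z-x|^2<\kappa\big(|h|^\vep-\tfrac14\big)<\kappa.
\]
Thus $E$ lies in $X_t\cap\CU_j\cap\{|z-x|\leq1,\ |h|^\vep\geq1/4\}$, which is a compact subset of $Y$. Also $E\subset S$, so on $E$
\[
(\theta+\ddc\psi)^n=F\om_t^n\leq(\ddc u)^n\leq(\ddc v)^n.
\]
By Lemma~\ref{lem:dom}, $E$ is empty. At the point $x$ this gives
\[
\kappa/4>\psi(x)\geq v(x)\geq u(x)+\kappa/2.
\]
Hence $u(x)<-\kappa/4$, and the lower bound in \eqref{eq:u} yields the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Put $L:=VC_{SL}$, so that $\int_{X_t}|\vph_t|\,\om_t^n\leq L$ by (SL).

\smallskip
\noindent\textbf{Step 1: Upper bound for $c_t$.}
Locally on $\CX$, the form $\ddc\om^{n-1}$ is the restriction of a smooth ambient form. So there is a constant $B$ with $-B\om_t^n\leq\ddc\om_t^{n-1}\leq B\om_t^n$ for all $|t|\leq1/2$. Use \eqref{eq:AG} on $X_t^\reg$, and evaluate the positive current $\om_t+\ddc\vph_t$ on the test form $\om_t^{n-1}$:
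\[
c_t^{1/n}c_f\leq\int_{X_t}(\om_t+\ddc\vph_t)\w\om_t^{n-1}
=V_t+\int_{X_t}\vph_t\,\ddc\om_t^{n-1}\leq V+BL.
\]
Thus $c_t\leq C_2:=\big((V+BL)/c_f\big)^n$.

\smallskip
\noindent\textbf{Step 2: Conclusion.}
Take $r:=(p+1)/2$ and $\sigma:=1/r-1/p>0$, and let $S:=\{\vph_t<\inf\vph_t+1\}$ and $\Vol(S):=\int_S\om_t^n$. Proposition~\ref{prop:inf} and H\"older's inequality give
\[
\delta\leq c_t\norm{f_t}_{L^r(S,\om_t^n)}\leq c_t\,C_f\Vol(S)^\sigma.
\]
As $\Vol(S)\leq V$, we get $c_t^{-1}\leq C_fV^\sigma/\delta$. As $c_t\leq C_2$, we get $\Vol(S)\geq\big(\delta/(C_2C_f)\big)^{1/\sigma}$. Finally, $|\vph_t|>\norm{\vph_t}_{L^\infty}-1$ on $S$, so
\[
\norm{\vph_t}_{L^\infty}\leq1+\frac{L}{\Vol(S)}\leq1+L\Big(\frac{C_2C_f}{\delta}\Big)^{1/\sigma}.
\]
This proves Theorem~\ref{thm:A}.\qed

\begin{rmk}
From Theorem~\ref{thm:Kol} we only needed a subsolution, $(\ddc v)^n\geq g\beta^n$, with the stated bounds. That statement follows formally from the existence of bounded continuous solutions on the ball. If no constant $C_0$ worked, there would be densities $g_k$ of norm $1$, $k\geq1$, having no subsolution with values in $[-4^k,0]$. A bounded solution $v\leq0$ for $\sum_k2^{-nk}g_k$ provides the subsolutions $2^kv$, a contradiction for large $k$. So we import only the case of a smooth ball of the existence theorem \cite[Theorem A]{GGZ}, which \cite{Pan} imports on singular spaces.
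\end{rmk}

\section{Sup-$L^1$ comparison in families}\label{sec:SL}

We use Hartogs' lemma \cite[Theorem 1.46]{GZ} in the following form. A sequence of non-positive psh functions on a ball $P$ either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\mathrm{loc}}(P)$. In particular, if the sequence is bounded in $L^1$ on some non-empty open subset, then it is bounded in $L^1_{\mathrm{loc}}(P)$.

As in \cite[Section 3]{DGG} and \cite[Section 5]{Pan}, this lemma propagates bounds along the regular part of the limit fibre. To cross the singular set, we use traces of psh functions under finite maps, a classical construction \cite[\S1]{Dem}.

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Let $t_k\to t_0$ in $\overline{\BD}_{1/2}$, and write $X_k:=X_{t_k}$ and $X:=X_{t_0}$. Let $\vph_k\in\PSH(X_k,\om_{t_k})$ with $\sup\vph_k=0$. It suffices to show that $V_{t_k}^{-1}\int_{X_k}|\vph_k|\,\om^n$ has a bounded subsequence.

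The fibre $X$ is reduced and is cut out by one equation. So at a point of $X^\reg$ the space $\CX$ has embedding dimension $n+1$, hence is smooth, and $\pi$ is a submersion. Such a point has a product chart $D\times P$ in which $\pi$ is the first projection. In particular, $\liminf V_{t_k}>0$.

Call a point $x\in X$
\begin{itemize}
\item \emph{tame} if $\limsup_k\int_{\CW\cap X_k}|\vph_k|\,\om^n<\infty$ for some neighbourhood $\CW$ of $x$ in $\CX$;
\item \emph{divergent} if $\sup_{\CW\cap X_k}\vph_k\to-\infty$ for some neighbourhood $\CW$ of $x$ in $\CX$.
\end{itemize}
Near $x$, choose a smooth bounded function $\rho\leq0$ on $\CX$ with $\ddc\rho\geq\om$. Both properties can be tested on $u_k:=\vph_k+\rho\leq0$, which is psh on the regular part of $X_k$.

\smallskip
\noindent\textbf{Step 1: Crossing the singular set.}
We claim that if all points of $X^\reg$ are tame (resp.\ divergent), then so is every $x\in X$.

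Take coordinates at $x$ as in Section~\ref{sec:proj}. Fix $I$, and write $\CV=\CV_I$ and $P=P_I$ in \eqref{eq:finite}. For large $k$, the map $z_I$ restricts to a branched covering $q_k:\CV\cap X_k\to P$ with at most $\ell$ sheets. Outside a proper analytic subset $\Sigma_k\subset P$, it is an unramified covering of manifolds. The functions
\[
U_k(w):=\sum_{q_k(y)=w}u_k(y)\leq0,\qquad
H_k(w):=\sum_{q_k(y)=w}e^{u_k(y)}\in[0,\ell]
\]
are psh on $P\setminus\Sigma_k$ and bounded above, so they extend to psh functions on $P$.

The set $Z:=z_I(\CV\cap X^\sing)$ has measure zero. For $w\in P\setminus Z$, the fibre of \eqref{eq:finite} over $(t_0,w)$ is a finite subset of $X^\reg$. By properness, any neighbourhood of this finite set contains $q_k^{-1}(Q)$ for some small ball $Q\ni w$ and all large $k$.

Suppose that all points of $X^\reg$ are tame. Then
\[
\int_Q|U_k|\,\beta^n=\int_{q_k^{-1}(Q)}|u_k|\,z_I^*\beta^n
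\]
is bounded for one such ball $Q$. By Hartogs' lemma it is also bounded for $Q=\frac12P$. Summing over $I$ and using \eqref{eq:W}, we see that $x$ is tame.

Suppose that all points of $X^\reg$ are divergent. Then $H_k\to0$ almost everywhere. By dominated convergence and the sub-mean value inequality, $H_k\to0$ uniformly on $\frac12P$. We have $e^{u_k}\leq H_k\circ q_k$ outside $q_k^{-1}(\Sigma_k)$. Removing a nowhere dense analytic set does not change the supremum of a quasi-psh function over an open set: through each removed point passes a holomorphic disk that meets the analytic set only at its centre. Hence $u_k\to-\infty$ uniformly on $q_k^{-1}(\frac12P)$, and $x$ is divergent.

\smallskip
\noindent\textbf{Step 2: Conclusion.}
The fibre $X$ is compact, and each of its neighbourhoods contains $X_k$ for large $k$. Since $\sup\vph_k=0$, some point of $X$ is not divergent. By Step~1, some point $y\in X^\reg$ is not divergent. Applying Hartogs' lemma in a product chart at $y$, we pass to a subsequence for which $y$ is tame.

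The set of tame points of $X^\reg$ is open by definition. It is closed in $X^\reg$ by the last assertion of Hartogs' lemma, applied in product charts. Since $X$ is irreducible, $X^\reg$ is connected, so all its points are tame. By Step~1 all points of $X$ are tame. By compactness, $\int_{X_k}|\vph_k|\,\om^n$ is bounded.
\end{proof}

\section{Families of Calabi--Yau varieties}\label{sec:CY}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Write $\mathrm{i}^{n^2}\Omega_t\w\overline{\Omega_t}=f_t\,\om_t^n$. We check \eqref{IB} as in \cite[Section 6]{Pan}. We quote \cite[Lemma 4.4]{DGG}, in the form used there: under the hypotheses of the corollary, every $t_0\in\BD$ has a neighbourhood on which $\int_{X_t}f_t^p\,\om_t^n$ is bounded for some $p>1$. By compactness, H\"older's inequality and $V<\infty$, one exponent $p$ and one constant $C_f$ work for all $|t|\leq1/2$.

In a product chart at a regular point of $X_{t_0}$, the densities $f_t$ form a positive continuous function. So $\int_{X_t}f_t^{1/n}\om_t^n$ has a positive lower bound for $t$ near $t_0$, and hence on $\overline{\BD}_{1/2}$. Condition (SL) holds by Proposition~\ref{prop:B}, and Theorem~\ref{thm:A} applies.
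\end{proof}

\end{document}
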